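\documentclass[final]{aipproc}
\layoutstyle{6x9}
\usepackage{amsmath,amssymb}

\newcommand{\eps}{\epsilon}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cDb}{\bar{\mathcal{D}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\intuv}{\int_0^1\! du\int_0^1\! dv\;}

\begin{document}

\title{Anomaly Poles with Multiple Insertions of the Dilatation Current in QCD and in the Standard Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

{address={}}

\begin{abstract}
We show that the anomaly pole of the $J_DVV'$ correlator is present, at one loop, in the correlators of any number $n$ of dilatation currents with two on-shell gauge bosons. Its residue is computed in closed form for scalar, fermion and gauge loops, and for $n=1$ it gives the beta function. For every $n\geq 2$ the pole survives even if the beta function vanishes, and it cannot be generated by the exchange of a dilaton or of any finite number of massless states. We also extend the spectral sum rule of the anomaly to multiple insertions.
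\end{abstract}

\maketitle

\section{Introduction}

The trace anomaly leaves an infrared signature in the correlator of the energy momentum tensor (EMT) with two gauge currents. If the fields in the loop are massless and the gauge bosons are on shell, the form factor which carries the anomaly is a pure $1/s$ pole \cite{GM,ACD}, the counterpart of the pole of the axial anomaly \cite{DZ}. The dilatation current $J_D^\mu=x_\nu T^{\mu\nu}$ shares this singularity. In \cite{CDQS,DRS} it was identified in the $J_DVV'$ vertices of QCD and of the neutral electroweak sector, and was read as an effective dilaton. Delle Rose and Serino \cite{DRS} suggested that it could also occur with several insertions of $J_D$, and left the proof open.

The related literature falls into three groups. The first concerns a single insertion. There the pole is understood as a collinear pair of massless particles \cite{GM,Mottola}, it comes with a second pole in a traceless structure, and its spectral density obeys a sum rule \cite{HS,GM}, recently established off shell in QCD at order $\alpha_s$ \cite{CLMT}. Poles of the same kind occur in the Compton amplitude at leading twist and in generalized parton distributions \cite{BHV}. The second concerns the anomaly action \cite{Riegert}, which has been tested against the anomalous part of the Abelian correlator with two EMTs \cite{CMT}. The third concerns self-dual gauge theories. Costello and Paquette \cite{CP} found that their one-loop form factors have a collinear pole whose residue is a two-particle state, and the corresponding chiral algebra has since been determined to all orders \cite{FP}. The factorization obtained below is of this type, and we do not claim the pair mechanism itself as new.

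To our knowledge, the question raised in \cite{DRS} has not been answered for general $n$. We answer it at one loop, gluon loops included. We give the singular part of the correlator exactly, Eq.~(\ref{main}). We then prove that for each $n\geq 2$ the residue is nonzero and involves infinitely many states, so that the dilaton interpretation does not extend to multiple insertions. Finally we include masses and derive the sum rules (\ref{sumrule}) and (\ref{flow}).

\section{Multiple insertions: the pole and its residue}

We consider a renormalizable gauge theory with massless fields and conformally coupled scalars, such as massless QCD or the Standard Model with the masses and the Higgs vev neglected. We work in Euclidean space with complex external momenta. The gauge bosons $V$ and $V'$ correspond to two commuting generators. This is no restriction for gluons, since the correlator is proportional to $\delta^{ab}$ and we may take $a=b$. A field with charges $e$ and $e'$, couplings included, has the covariant derivative
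\begin{equation}
D_\mu=\partial_\mu-iA_\mu,\qquad A_\mu=e\,\eps_\mu e^{ip\cdot x}+e'\eps'_\mu e^{iq\cdot x},\qquad p^2=q^2=0 .
\label{bg}
\end{equation}
We set $k=p+q$ and $r=p-q$, so that $s=-k^2=-2p\cdot q$.

The anomaly $F_{\mu\nu}F_{\mu\nu}$ couples only to equal helicities, which we take to be positive. The negative case is its mirror image. The field (\ref{bg}) is then self-dual, and with a common reference spinor
\begin{equation}
\eps\cdot p=\eps'\cdot q=\eps\cdot\eps'=0,\qquad U\equiv(\eps\cdot q)(\eps'\cdot p).
\end{equation}
The part of $F_{\mu\nu}F_{\mu\nu}$ bilinear in $\eps,\eps'$ is $4ee'Ue^{ik\cdot x}$, so $U$ is the tensor structure of the anomaly. In spinor notation $U\propto[pq]^2$ and $k^2\propto\langle pq\rangle[pq]$. Residues are taken at $\langle pq\rangle=0$, $[pq]\neq0$, where $k^2$ vanishes and $U$ does not.

Let $\Gamma_n$ be the connected correlator of $T^{\mu_1\nu_1}(x_1),\dots,T^{\mu_n\nu_n}(x_n)$ with the two amputated on-shell legs, through second order in the couplings. The correlator of $n$ dilatation currents is its contraction with $x_{1\nu_1}\cdots x_{n\nu_n}$. We keep the points distinct, so that our statements do not depend on contact terms or on their renormalization.

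It is convenient to split the field content into species of helicity $h=0,\frac12,1$. A species is a complex scalar, a Weyl fermion, or one generator of the gauge group in a basis of definite charges. We define
\begin{equation}
b_h=\sum_{\textrm{species of helicity }h}e\,e' .
\end{equation}
For two gluons in QCD $(b_0,b_{1/2},b_1)=g^2(0,n_f,N_C)$, and for two photons in the Standard Model $(b_0,b_{1/2},b_1)=4\pi\alpha_{em}(1,16,2)$.

We call a term \emph{factorized} if it is a finite sum of products $X(p,\eps;x_i)\,Y(q,\eps';x_i)$. The singularities of such a term restrict $p$ or $q$ separately, so it is regular at a generic point of $p\cdot q=0$. The number of products will never depend on the regulator, and hence the property survives renormalization and the removal of the regulator.

Our main result is that, for all $n$ and all $k^2$,
\begin{equation}
\Gamma_n=-\frac{U}{4\pi^2k^2}\sum_h(-1)^{2h}\,b_h\intuv\cA_n^h(\ell_1,\ell_2)+\textrm{factorized terms},
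\label{main}
\end{equation}
where
\begin{equation}
\ell_1=u\,p+v\,q,\qquad \ell_2=(1-u)\,p+(1-v)\,q .
\end{equation}
To define $\cA_n^h$, take the free one-loop correlator of $n$ EMTs for one species, without the sign of the fermion loop. Write its propagators as derivatives of $G_0(x-y)=1/(4\pi^2(x-y)^2)$, as in (\ref{fermion}) and (\ref{vector}) below. Replace $G_0(x-y)$ on one line by $e^{i\ell_1\cdot x+i\ell_2\cdot y}$, and sum over the lines. The result is entire in $\ell_1$ and $\ell_2$. At $k^2=0$ both momenta are null, and $\cA_n^h$ is the tree amplitude of the $n$ insertions with a massless pair of helicities $\pm h$. The weight of the pair is thus uniform in $u$ and $v$, whatever the spin and the number of insertions.

To derive (\ref{main}) we first isolate the diagrams which are not factorized. We use the background Feynman gauge \cite{AGS}. The gauge fixing and ghost parts of the EMT are BRST exact up to equations of motion, and drop out for physical states and distinct points \cite{JL}. If the leg $p$ is attached directly to the insertion at $x_i$, the diagram depends on $p$ and $\eps$ through a polynomial times $e^{ip\cdot x_i}$, and it is factorized. The same holds for $q$. In all other diagrams both legs end on vertices of the action, which uses up the two powers of the coupling. The legs cannot merge into a single line, because the generators commute. Such a diagram is therefore a single loop through the $n$ free, quadratic EMTs. If the legs lie on different lines of the loop it is again factorized. It remains to compute, for each spin, the part of the propagator bilinear in $\eps$ and $\eps'$.

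We begin with the scalar propagator $G=\int_0^\infty d\tau\,\cH$, where $\cH=\langle x|e^{\tau D^2}|y\rangle$. We assume $\textrm{Re}\,k^2>0$ and continue analytically at the end. Let $\xi=x-y$ and $\cH_0=e^{-\xi^2/4\tau}/(4\pi\tau)^2$. In our gauge $D^2=\partial^2-2iA\cdot\partial$, and the term of $\cH$ linear in $\eps$ is
\begin{equation}
ie\,(\eps\cdot\xi)\,\cH_0\int_0^1du\;e^{ip\cdot(y+u\xi)} .
\label{first}
\end{equation}
At second order, absorbing $p$ at proper time $u\tau$ and $q$ at $v\tau>u\tau$ gives the integrand
\begin{equation}
4ee'\tau^2\!\int\!\frac{d^4l}{(2\pi)^4}\,e^{il\cdot\xi+ik\cdot x}\,(\eps\cdot l)\;\eps'\!\cdot(l+p)\;
e^{-\tau[ul^2+(v-u)(l+p)^2+(1-v)(l+k)^2]} .
\end{equation}
The square bracket equals $(l+\ell_2)^2+u(1-v)k^2$. Since $\eps\cdot\eps'=0$, the Gaussian integral simply replaces $l$ by $i\xi/2\tau-\ell_2$ in the numerator. Adding the other ordering, and setting $\Delta=\min(u,v)-uv$, we obtain
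\begin{eqnarray}
\cH^{(2)}&=&-ee'\,\cH_0\intuv e^{i\ell_1\cdot x+i\ell_2\cdot y}\,e^{-\tau k^2\Delta}\nonumber\\
&&\times\,(\eps\cdot\xi+2i\tau\,\eps\cdot q\;\partial_u\Delta)\,(\eps'\cdot\xi+2i\tau\,\eps'\cdot p\;\partial_v\Delta),
\label{heat}
\end{eqnarray}
a special case of the worldline formula for an open scalar line \cite{DSS}.

For equal helicities the integral over $\tau$ is elementary. Let $\omega=(1-e^{-\tau k^2\Delta})/k^2$, which is continuous and vanishes on the boundary of the unit square. Since $\partial_u\Delta\,\partial_v\Delta=-\Delta$, the last three factors of (\ref{heat}) multiply to
\begin{eqnarray}
&&(\eps\cdot\xi)(\eps'\cdot\xi)(1-k^2\omega)+2i(\eps\cdot q)(\eps'\cdot\xi)\,\partial_u\omega\nonumber\\
&&\qquad+\,2i(\eps'\cdot p)(\eps\cdot\xi)\,\partial_v\omega+4\tau^2U\,\partial_\tau\omega .
\end{eqnarray}
Integration by parts replaces $\partial_u$ by $-ip\cdot\xi$ and $\partial_v$ by $-iq\cdot\xi$. The coefficient of $\omega$ is then
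\begin{equation}
2(p\cdot\xi)(\eps\cdot q)(\eps'\cdot\xi)+2(q\cdot\xi)(\eps'\cdot p)(\eps\cdot\xi)-k^2(\eps\cdot\xi)(\eps'\cdot\xi)=\xi^2\,U .
\label{sd}
\end{equation}
The equality follows from $M_{\mu\rho}M'_{\nu\rho}\,\xi_\mu\xi_\nu=\frac14\,\xi^2M_{\mu\nu}M'_{\mu\nu}$, which holds for any two self-dual tensors, applied to $M=p\wedge\eps$ and $M'=q\wedge\eps'$, for which $M_{\mu\nu}M'_{\mu\nu}=-2U$. The terms proportional to $U$ now form a total derivative,
\begin{eqnarray}
\cH^{(2)}&=&-ee'\intuv e^{i\ell_1\cdot x+i\ell_2\cdot y}\nonumber\\
&&\times\left[(\eps\cdot\xi)(\eps'\cdot\xi)\,\cH_0+\frac{U}{4\pi^2}\,\partial_\tau\!\left(e^{-\xi^2/4\tau}\,\omega\right)\right].
\label{total}
\end{eqnarray}
The first term, together with (\ref{first}), is the expansion of $\Omega\,\cH_0$, where $\Omega=\exp(i\int_y^xA)$ is the straight Wilson line. As $\omega$ runs from $0$ to $1/k^2$, we find, to first order in each polarization,
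\begin{equation}
G(x,y)=\frac{\Omega(x,y)}{4\pi^2\xi^2}-\frac{ee'\,U}{4\pi^2k^2}\intuv e^{i\ell_1\cdot x+i\ell_2\cdot y}.
\label{G}
\end{equation}
The Wilson line is factorized. The second term is the only singularity in $k^2$, and there are no logarithms.

The other spins reduce to (\ref{G}) by the method of Brown, Carlitz, Creamer and Lee \cite{BCCL}. Let $\sigma_\mu\bar\sigma_\nu+\sigma_\nu\bar\sigma_\mu=2\delta_{\mu\nu}$, $\cD=\sigma\cdot D$ and $\cDb=\bar\sigma\cdot D$, with self-duality expressed as $\bar\sigma_\mu\sigma_\nu F_{\mu\nu}=0$. Then
\begin{equation}
\cDb\cD=D^2,\qquad \cD\cDb=D^2-\tfrac i2\sigma_\mu\bar\sigma_\nu F_{\mu\nu},\qquad
e^{\tau\cD\cDb}\,\cD=\cD\,e^{\tau D^2}.
\label{inter}
\end{equation}
By charge conjugation every Weyl fermion can be given the Lagrangian $\bar\psi\cDb\psi$, and so
\begin{equation}
\langle\psi(x)\bar\psi(y)\rangle=-\cD\,G(x,y).
\label{fermion}
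\end{equation}
For a charged gauge fluctuation $a_\mu$ the kinetic operator is $-D^2\delta_{\mu\nu}+2iF_{\mu\nu}$. Any antisymmetric tensor satisfies
\begin{equation}
M_{\mu\nu}\,(\sigma_\mu\bar\sigma_\nu\sigma_\rho-\sigma_\rho\bar\sigma_\mu\sigma_\nu)=4\,\sigma_\mu M_{\mu\rho}.
\label{sigma}
\end{equation}
Taking $M=F$ shows that the kinetic operator acts on the matrix $\sigma\cdot a$ as $-\cD\cDb$. Let $f_{\mu\nu}=D_\mu a_\nu-D_\nu a_\mu$, let $\bar f$ be the field strength of opposite charge, and let $B$ be anti-self-dual, $\sigma_\mu\bar\sigma_\nu B_{\mu\nu}=0$. The source $B_{\mu\nu}\bar f_{\mu\nu}$ corresponds to the current $j_\nu=-2D_\mu B_{\mu\nu}$, and (\ref{sigma}) with $M=B$ gives $\sigma\cdot j=-\frac12\cD(\bar\sigma_\mu\sigma_\nu B_{\mu\nu})$. Integrating the last relation in (\ref{inter}) over $\tau$, we get
\begin{equation}
\langle a_\nu(x)\;B_{\rho\lambda}\bar f_{\rho\lambda}(y)\rangle=-2B_{\mu\nu}D_\mu G(x,y).
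\label{vector}
\end{equation}

No other component of the gauge propagator is needed. The free EMT is bilinear in the self-dual part $f^+$ and the anti-self-dual part $f^-$ of the field strength, and the free $\langle f^+f^+\rangle$ and $\langle f^-f^-\rangle$ vanish at distinct points. Each of the $n-1$ free lines of the loop therefore joins an $f^+$ to an $f^-$, and so must the remaining one. Infrared divergences do not affect this counting. With a cutoff $\tau<\tau_0$ the two vanishing propagators are $O(\tau_0^{-2})$, while the bilinear part of a propagator grows at most like $\tau_0$, its integrand being $\cH_0e^{-\tau k^2\Delta}$ times a quadratic polynomial in $\tau$.

We now insert (\ref{G}) in (\ref{fermion}) and (\ref{vector}). Terms containing $\Omega$ or an explicit $A_\mu$ are factorized. The pole term is already bilinear in the polarizations, so the derivatives act on it as in the free theory. Summing over lines and species proves (\ref{main}).

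The amplitudes take a compact form when all the indices are contracted with a null vector $\zeta$. Let $\alpha$ and $\beta$ denote $\zeta\cdot\partial$ acting to the left and to the right. For the three species $T_{\zeta\zeta}$ is
\begin{equation}
\bar\phi\left[2\alpha\beta-\tfrac13(\alpha+\beta)^2\right]\phi,\qquad
\tfrac12\,\bar\psi\,(\bar\sigma\cdot\zeta)(\beta-\alpha)\,\psi,\qquad
2\,\bar f_{\zeta\bar\eta}\,f_{\zeta\eta},
\end{equation}
where $\eta$ and $\bar\eta$ are null and orthogonal to $\zeta$, $\eta\cdot\bar\eta=1$, and $\zeta\wedge\bar\eta$ is anti-self-dual. Since $\textrm{tr}\prod_i(\bar\sigma\cdot\zeta)(\sigma\cdot l_i)=\prod_i2\,\zeta\cdot l_i$, each fermion line contributes $-2\,\zeta\cdot\partial\,G_0$. By (\ref{vector}) each gauge line contributes $-(\zeta\cdot\partial)^2G_0$. Absorbing these derivatives in the vertices, we find
\begin{equation}
\cA_n^h=e^{i\ell_2\cdot x_1}\,V_h\,G_0(x_1-x_2)\,V_h\cdots G_0(x_{n-1}-x_n)\,V_h\,e^{i\ell_1\cdot x_n}+\textrm{perm.},
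\label{chain}
\end{equation}
where all $n!$ orderings of the points are summed and
\begin{equation}
V_0=-\tfrac13(\alpha^2-4\alpha\beta+\beta^2),\qquad V_{1/2}=\beta(\alpha-\beta),\qquad V_1=-2\beta^2 .
\label{vertices}
\end{equation}

The case $n=1$ provides a check. Here $\alpha=i\zeta\cdot\ell_2$ and $\beta=i\zeta\cdot\ell_1$, and for all three spins
\begin{equation}
\intuv V_h=\frac1{12}\left[(\zeta\cdot r)^2+(8h^2-1)(\zeta\cdot k)^2\right].
\end{equation}
A conserved vertex with equal helicities has the form
\begin{equation}
\Gamma_1^{\mu\nu}=Ue^{ik\cdot x}\left[\Phi\,(k^2\delta^{\mu\nu}-k^\mu k^\nu)+\Phi'\,(3r^\mu r^\nu+k^2\delta^{\mu\nu}-k^\mu k^\nu)\right],
\end{equation}
where the second structure is traceless. Comparing the $\zeta\zeta$ components gives
\begin{equation}
\Phi=\frac{11\,b_1-2\,b_{1/2}-b_0}{72\pi^2k^2},\qquad
\Phi'=-\frac{b_1-b_{1/2}+b_0}{144\pi^2k^2}.
\label{n1}
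\end{equation}
In QCD the first is the anomaly pole of \cite{ACD,DRS}, with its coefficient $g^2(11N_C-2n_f)/72\pi^2$. The second is the known traceless pole, proportional to $n_f-N_C$ \cite{ACD,CLMT}. Each species enters $\Phi$ with the Nielsen--Hughes weight $(-1)^{2h}(4h^2-\frac13)$ \cite{NH}.

\section{Effective dilatons: the states in the pole}

Equation (\ref{main}) does not yet prove that the pole is there, since the orderings and the spins could cancel, as they can in (\ref{n1}). We show that this never happens for $n\geq2$, and we count the states which contribute.

Fix independent vectors $k$ and $r_0$ with a common angle spinor, so that $k^2=r_0^2=k\cdot r_0=0$, and set
\begin{equation}
p=\tfrac12(k+t\,r_0),\qquad q=\tfrac12(k-t\,r_0),\qquad t>0 .
\end{equation}
These configurations lie on the pole, have $U\neq0$, and share the same total momentum. Let $R_t(x_1,\dots,x_n)$ be the coefficient of $1/k^2$ in (\ref{main}). We claim that \emph{if $n\geq2$ and the $b_h$ are not all zero, the functions $R_t$, $t>0$, are linearly independent, both for $n$ EMTs and for $n$ dilatation currents.} In particular none of them vanishes. For $V=V'$ the hypothesis only requires that some field be charged.

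We first consider the components (\ref{chain}), with $\zeta\cdot k\neq0$. Let $y_i=x_i-x_{i+1}$, let $z_i$ stand for $\zeta\cdot\partial$ acting on $G_0(y_i)$ for $1\le i\le n-1$, and let $z_0=-i\zeta\cdot\ell_2$ and $z_n=i\zeta\cdot\ell_1$. We combine the ordering $1,\dots,n$ with its reverse, in which we exchange $\ell_1$ and $\ell_2$ by the substitution $(u,v)\to(1-u,1-v)$. Their sum is
\begin{equation}
e^{i\ell_2\cdot x_1+i\ell_1\cdot x_n}\,P_h\prod_{i=1}^{n-1}G_0(y_i),\qquad
P_h=\prod_{i=1}^nV_h(-z_{i-1},z_i)+\prod_{i=1}^nV_h(z_i,-z_{i-1}),
\end{equation}
where the arguments of $V_h$ are $(\alpha,\beta)$.

The three polynomials $P_h$ are linearly independent. To see this, set $z_0=0$. For $h>0$ the second product vanishes, because $V_h$ is divisible by $\beta$, and for $h=0$ it equals the first. In the first product no factor is identically zero, and only $V_h(-z_{n-1},z_n)$ depends on $z_n$. For $n\geq2$ this factor vanishes at $z_n=0$ to order exactly $2h$, which is different for the three spins. It follows that
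\begin{equation}
\sum_h(-1)^{2h}b_hP_h=\sum_jQ_j(z_0,z_n)\,z_1^{j_1}\cdots z_{n-1}^{j_{n-1}}
\end{equation}
has at least one nonzero coefficient $Q_j$. This coefficient is homogeneous, so it does not vanish identically on the line $z_n-z_0=i\zeta\cdot k$. As $\zeta\cdot\ell_1$ is not constant, $Q_j$ is a nonzero polynomial in $u$ and $v$ for every $t$.

Suppose now that a finite combination $\sum_tc_tR_t$ vanishes. By analyticity it vanishes also for complex $x_i$. Choose a generic point at which all the $y_i$ are null. There the other separations are not null, $\zeta\cdot y_i\neq0$, and $y_i^2$, $\zeta\cdot y_i$, $k\cdot y_i$, $r_0\cdot y_i$, together with $x_1$, are local coordinates. Any ordering other than $1,\dots,n$ and its reverse omits one of the links $(i,i+1)$, and is holomorphic in the corresponding $y_i^2$. Moreover
\begin{equation}
(\zeta\cdot\partial)^j\,\frac1{y^2}=\frac{j!\,(-2\zeta\cdot y)^j}{(y^2)^{j+1}} .
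\end{equation}
The Laurent coefficient of $\prod_i(y_i^2)^{-j_i-1}$ in $R_t$ is therefore, up to a nonzero factor independent of $t$,
\begin{equation}
U\intuv Q_j\;\exp\left[-\tfrac i2(u+v)\,k\cdot y-\tfrac i2\,t\,(u-v)\,r_0\cdot y\right],\qquad y=\sum_iy_i .
\end{equation}
As a function of $k\cdot y$ and $r_0\cdot y$, this is the Fourier transform of a nonzero polynomial restricted to the rhombus with vertices $(0,0)$, $(1,0)$ and $(\frac12,\pm\frac t2)$. The rhombi increase strictly with $t$. The largest one in the combination contains an open set which the others do not cover, so its coefficient $c_t$ is zero. Repeating the argument, all the $c_t$ vanish. This proves the claim for the EMT.

Suppose finally that $\sum_tc_tR_t$ vanishes after contraction with $x_{1\nu_1}\cdots x_{n\nu_n}$. Under $x_i\to x_i+d$ every $R_t$ acquires the same factor $e^{ik\cdot d}$. Hence
\begin{equation}
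(x_1+d)_{\nu_1}\cdots(x_n+d)_{\nu_n}\sum_tc_t\,R_t^{\mu_1\nu_1\dots\mu_n\nu_n}(x_1,\dots,x_n)=0
\end{equation}
identically in $d$. We take the part of degree $n$ in $d$, set $d=\zeta$, and contract the indices $\mu_i$ with $\zeta$. This gives back the previous case, and completes the proof.

The conformal coupling of the Higgs is not essential to this claim. For a general improvement parameter $\chi$, with $\chi=\frac16$ the conformal value, $V_0=2\alpha\beta-2\chi(\alpha+\beta)^2$. If $\chi\neq0$ the argument is unchanged. If $\chi=0$, then $P_0$ is nonzero but vanishes at $z_0=0$, where $P_{1/2}$ and $P_1$ are independent, so the three polynomials are again independent.

If the pole were due to the conversion of $VV'$ into one of $N$ massless one-particle states, its residue would have the form $\sum_{i=1}^NX_i(p,q)\,Y_i(k;x_1,\dots,x_n)$. At fixed $k$ the $R_t$ would span a space of dimension at most $N$. For $n\geq2$ this is excluded for every finite $N$.

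\section{Mass corrections and the sum rule}

We now give a mass $m$ to a complex scalar or to a Dirac fermion. The scalar propagator $G_m$ is obtained by integrating the heat kernel with the weight $e^{-m^2\tau}$. In (\ref{total}) the Wilson line term remains factorized. After an integration by parts, the factor $1/k^2$ in (\ref{G}) is replaced, under the integral over $u$ and $v$, by
\begin{equation}
\Psi=\frac{m^2}{k^2}\left[I(m^2)-I(m^2+k^2\Delta)\right],\qquad
I(z)=\int_0^\infty\! d\tau\,e^{-z\tau-\xi^2/4\tau}=\frac{|\xi|\,K_1(\sqrt z\,|\xi|)}{\sqrt z}.
\label{Psi}
\end{equation}
The function $\Psi$ is analytic in $k^2$ away from $k^2\leq-m^2/\Delta$, and $I(z)\to0$ at large $|z|$ in the cut plane. Hence $\Psi=\int ds\,\rho(s)/(s+k^2)$. The pole and the logarithm of $K_1$ give
\begin{equation}
\rho(s)=\delta\!\left(s-\frac{m^2}{\Delta}\right)-\theta(s\Delta-m^2)\,\frac{m^2|\xi|\,J_1(\kappa|\xi|)}{2s\,\kappa},\qquad \kappa^2=s\Delta-m^2 .
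\end{equation}
This density is absolutely integrable, so its area is the limit of $k^2\Psi$ as $k^2\to+\infty$,
\begin{equation}
\int_0^\infty ds\,\rho(s)=m|\xi|\,K_1(m|\xi|).
\label{sumrule}
\end{equation}
For a single insertion the two ends of the line coincide. The area is then $1$ for every $m$, which is the on-shell sum rule of \cite{HS,GM,CLMT}. For several insertions (\ref{sumrule}) holds on each line of the loop, and the area tends to $1$ as $m|\xi|\to0$.

To pass to the whole loop, let $m\to0$ and $\langle pq\rangle\to0$, with $k^2/m^2$ fixed off the negative axis. As $z\to0$, $zI(z)$ tends to $1$ and its derivatives in $\xi$ tend to zero. Therefore $k^2\Psi\to k^2\Delta/(m^2+k^2\Delta)$ uniformly in $u$ and $v$, while its derivatives in $\xi$ tend to zero. The other lines and the vertices tend to their massless values. This settles the scalar loop.

For a Dirac fermion (\ref{inter}) gives
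\begin{equation}
\begin{pmatrix} m&\cD\\ \cDb& m\end{pmatrix}^{-1}
=\begin{pmatrix}(1+\cD G_m\cDb)/m&\;-\cD G_m\\ -G_m\cDb&\; m\,G_m\end{pmatrix}.
\end{equation}
The off-diagonal blocks reproduce two Weyl species, and we must show that the diagonal ones drop out. Since the EMT contains one gamma matrix, up to the equations of motion, the two diagonal blocks occur equally often in the loop. On a free line each of them is $O(m)$. Such terms are thus suppressed by $m^2$, unless the line carrying the two legs is $\cD G_m\cDb/m$. In that case $1/m$ is compensated by another line. The two derivatives then either act on $k^2\Psi$, or produce the factor $(\sigma\cdot\ell_1)(\bar\sigma\cdot\ell_2)\propto\langle pq\rangle$. Both contributions vanish in the limit.

In this limit, then, the non-factorized part of the loop is given by (\ref{main}) with $1/k^2$ replaced by $\Delta/(m^2+k^2\Delta)$. The spectral density of a species of helicity $h=0$ or $\frac12$ is
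\begin{equation}
\rho_n(s)=-\frac{(-1)^{2h}ee'\,U}{4\pi^2}\intuv\delta\!\left(s-\frac{m^2}{\Delta}\right)\cA_n^h,\qquad
\int_{4m^2}^\infty ds\,\rho_n(s)=R,
\label{flow}
\end{equation}
where $R$ is its contribution to the massless residue, and we have used $\Delta\leq\frac14$. For every $n$ the pole is the limit of a two-particle cut, which collapses onto $s=0$ at fixed area.

\section{Discussion}

All the poles found above come from one term, the smooth part of the propagator (\ref{G}). Its derivatives at coincident points give the two poles of the $J_DVV'$ vertex and the beta function. Its values at distinct points give the poles of all the higher correlators, with the same normalization. In this sense the pole with multiple insertions is the same pole, as was suggested in \cite{DRS}.

A single EMT measures only the second moments of the distribution in $u$ and $v$, and for this reason two structures are enough to describe it. Two or more insertions probe moments of arbitrarily high order. This limits what an effective action can reproduce. If the two external gauge fields meet only at local vertices with a bounded number of derivatives, the correlator at fixed $k$ is a polynomial of bounded degree in $r$ and in the polarizations, and its residues span a finite-dimensional space. This applies to the coupling of a dilaton to $F_{\mu\nu}F_{\mu\nu}$ and to the anomaly action \cite{Riegert,Mottola}. There is no conflict with the use of that action for the trace Ward identities, which fix it only up to Weyl invariant terms. Our result shows that, for every $n\geq2$, the omitted terms contribute to the pole itself.

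Nor is the pole with several insertions, by itself, evidence of broken scale invariance. In $\mathcal N=4$ Yang-Mills theory $b_0:b_{1/2}:b_1=3:4:1$. Both form factors in (\ref{n1}) vanish, and yet the pole is present for all $n\geq2$.

Our results hold at one loop, for on-shell gauge bosons of equal helicity and for distinct insertion points. We have not computed the contact terms, which cannot cancel a residue that is nonzero at distinct points. Massive $W$ loops, higher orders and confinement are not covered.

\section{Conclusions}

We have proved that the anomaly pole of QCD and of the massless Standard Model occurs at one loop with any number of insertions of the dilatation current. Its residue is a uniform average of tree amplitudes for a massless pair, and for light massive matter it is the area of the corresponding cut. With two or more insertions the residue contains infinitely many independent states, of which the effective dilaton of the three-point function is a single projection.

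\begin{thebibliography}{99}

\bibitem{GM} M.~Giannotti and E.~Mottola, Phys. Rev. D {\bf 79}, 045014 (2009).

\bibitem{ACD} R.~Armillis, C.~Corian\`o and L.~Delle Rose, Phys. Rev. D {\bf 81}, 085001 (2010); Phys. Rev. D {\bf 82}, 064023 (2010).

\bibitem{DZ} A.~D.~Dolgov and V.~I.~Zakharov, Nucl. Phys. B {\bf 27}, 525 (1971).

\bibitem{CDQS} C.~Corian\`o, L.~Delle Rose, A.~Quintavalle and M.~Serino, arXiv:1206.0590.

\bibitem{DRS} L.~Delle Rose and M.~Serino, \emph{Dilaton Interactions in QCD and in the Electroweak Sector of the Standard Model}, presented at QCD@Work, Lecce (2012).

\bibitem{Mottola} E.~Mottola, \emph{The Wess-Zumino Action of the Conformal Anomaly}, arXiv:2610.36735.

\bibitem{HS} J.~Ho\v{r}ej\v{s}\'{\i} and M.~Schnabl, Z. Phys. C {\bf 76}, 561 (1997).

\bibitem{CLMT} C.~Corian\`o, S.~Lionetti, D.~Melle and L.~Torcellini, arXiv:2504.01904; arXiv:2603.24303.

\bibitem{BHV} S.~Bhattacharya, Y.~Hatta and W.~Vogelsang, arXiv:2210.13419; arXiv:2305.09431.

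\bibitem{Riegert} R.~J.~Riegert, Phys. Lett. B {\bf 134}, 56 (1984).

\bibitem{CMT} C.~Corian\`o, M.~M.~Maglio and R.~Tommasi, arXiv:2212.12779.

\bibitem{CP} K.~Costello and N.~M.~Paquette, arXiv:2204.05301.

\bibitem{FP} V.~E.~Fern\'andez and N.~M.~Paquette, arXiv:2412.17168; see also V.~E.~Fern\'andez, arXiv:2302.14292, and K.~Zeng, arXiv:2302.06693.

\bibitem{AGS} L.~F.~Abbott, M.~T.~Grisaru and R.~K.~Schaefer, Nucl. Phys. B {\bf 229}, 372 (1983).

\bibitem{JL} S.~D.~Joglekar and B.~W.~Lee, Annals Phys. {\bf 97}, 160 (1976).

\bibitem{DSS} K.~Daikouji, M.~Shino and Y.~Sumino, Phys. Rev. D {\bf 53}, 4598 (1996).

\bibitem{BCCL} L.~S.~Brown, R.~D.~Carlitz, D.~B.~Creamer and C.~Lee, Phys. Rev. D {\bf 17}, 1583 (1978).

\bibitem{NH} N.~K.~Nielsen, Am. J. Phys. {\bf 49}, 1171 (1981); R.~J.~Hughes, Phys. Lett. B {\bf 97}, 246 (1980).

\end{thebibliography}

\end{document}
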